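# A short proof of Smirnov's theorem on Lagrangian tori in K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov proved two statements about a Lagrangian torus in a symplectic homotopy K3 surface with $c_1=0$. If the torus is homologically non-trivial, its Maslov class vanishes. If it is null-homologous modulo 2, its Maslov class is not divisible by 4. We give a short proof of both. The Rokhlin–Freedman–Kirby congruence and the theory of Rokhlin and Viro indices are replaced by a comparison of three frames along one circle. The computation of the Chern class after surgery and the lattice argument are not needed.

## 1. Introduction

Homology and cohomology have integer coefficients unless indicated otherwise.

Let $(X,\omega)$ be a closed connected symplectic 4-manifold with $c_1(X)=0$ and $H_1(X)=0$, and let $L\subset X$ be an embedded Lagrangian torus. Choose a compatible almost complex structure $J$ and a nowhere-zero section $s$ of $\Lambda^2_{\mathbb C}TX$. A frame $(e_1,e_2)$ of $TL$ is a complex frame of $TX|_L$, so it defines a map
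$$(e_1\wedge e_2)/s\colon L\to\mathbb C^*.$$
The class $\alpha\in H^1(L)$ of this map is independent of the choices, and $2\alpha$ is the Maslov class of $L$.

**Theorem** (Smirnov [Sm]). *Let $(X,\omega)$ be a symplectic 4-manifold homotopy equivalent to a K3 surface, with $c_1(X)=0$. Let $L\subset X$ be an embedded Lagrangian torus.*

1. *If $[L]\neq0$ in $H_2(X)$, then $\alpha=0$.*
2. *If $[L]=0$ in $H_2(X;\mathbb Z_2)$, then $\alpha\not\equiv0 \pmod 2$.*

*Consequently, if $[L]$ is non-zero, so is its reduction modulo 2.*

The only features of the homotopy type that we use are $H_1(X)=0$ and $\chi(X)=24$.

### Previous work

Sheridan and Smith [SS] used homological mirror symmetry to show that Maslov-zero tori are homologically non-trivial for certain Kähler forms on K3 surfaces. Entov and Verbitsky [EV] proved that the class of such a torus is non-zero and primitive for every form of Kähler type. Primitivity is not part of the Theorem and is not treated here.

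Smirnov's proof is the only proof of the full Theorem that I know. Recent work of Dai, Hao and Ning [DHN] extends his companion result on Klein bottles.

Smirnov combines Luttinger surgery with two Seiberg–Witten theorems, due to Taubes and to Morgan and Szabó. The use of this surgery to control linking numbers goes back to Luttinger [Lu] and Eliashberg–Polterovich [EP]. Ho and Li [HL] applied it to symplectic Calabi–Yau surfaces.

### What is new

The contribution of this note is a simpler proof. We keep the surgery and the two Seiberg–Witten theorems, and remove the other substantial ingredients.

* **Part (2).** The proof in [Sm] uses Rokhlin's quadratic form on a characteristic surface, the Rokhlin–Freedman–Kirby congruence for its Arf invariant, and Nemirovski's formula [Ne] relating the Rokhlin and Viro indices. We use none of these, nor any other form of Rokhlin's theorem. We span $L$ by a 3-manifold and show directly that $\alpha$ is odd on a circle that bounds modulo 2 in it (Lemma 2).
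* **Part (1).** The proof in [Sm] computes the Chern class after surgery by following almost complex structures through the gluing. It then uses the classification of even indefinite forms to build an impossible configuration of surfaces. We use only that the canonical bundle of $X\setminus L$ has a unique trivialization up to homotopy.

The idea of Lemma 1 below is Smirnov's; compare also [HL]. Lemma 2 adapts the classical fact that the torus with its invariant framing is not a spin boundary, or even a $\mathrm{Pin}^-$ boundary (see [KT]). Both lemmas are proved in full.

### The two quoted theorems

For a closed connected symplectic 4-manifold $(Y,\omega_Y)$ and $\varepsilon\in H^2(Y)$, let $\mathfrak s_\varepsilon$ be the canonical spin$^c$ structure twisted by $\varepsilon$. Its determinant line bundle has Chern class $c_1(Y)+2\varepsilon$. Apart from textbook topology and Weinstein's neighbourhood theorem, we use only the following two results, both also used in [Sm].

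**(T)** (Taubes [T1, T2]; see [Ni, Theorem 3.3.29].) *Suppose $b^+(Y)>1$. Then $SW(\mathfrak s_{-c_1(Y)})=\pm1$. Moreover, if $SW(\mathfrak s_\varepsilon)\ne0$ and $\varepsilon\cdot[\omega_Y]=0$, then $\varepsilon=0$.*

**(MS)** (Morgan–Szabó [MS, Theorem 1.1 and Remark 2.2]; see also [Ba, Theorem 1.1(3)].) *On a closed connected spin 4-manifold with $b_1=0$, $b^+=3$ and signature $-16$, every spin$^c$ structure with trivial determinant has odd Seiberg–Witten invariant.*

## 2. Luttinger surgery

Identify a neighbourhood of $L$ with $U=T^2\times D$, where $T^2=\mathbb R^2/\mathbb Z^2$ has coordinates $q$ and $D\subset\mathbb R^2$ is a small open disc with coordinates $p$. By Weinstein's theorem we may assume that $\omega=\sum dq_i\wedge dp_i$ and $L=T^2\times\{0\}$. Put
$$M=X\setminus L,\qquad N=U\setminus L .$$
The product structure gives $H_1(N)=H_1(L)\oplus\mathbb Z m$, where $m$ is the meridian. In this way we regard classes in $H_1(L)$ also as classes in $N$ and in $M$.

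The sequence of the pair $(X,M)$ and the Thom isomorphism give an exact sequence
$$H_2(X)\xrightarrow{\ \cdot[L]\ }\mathbb Z\xrightarrow{\ 1\mapsto m\ }H_1(M)\longrightarrow H_1(X)\longrightarrow0 .$$
Write the image of the first map as $d\mathbb Z$ with $d\ge0$. Since $H_1(X)=0$,
$$H_1(M)=\mathbb Z/d\mathbb Z,\quad\text{generated by } m. \tag{A}$$
The group $H_2(X)$ is free with unimodular intersection form, so $d>0$ if $[L]\ne0$. If $[L]$ vanishes modulo 2, then $d$ is even, possibly zero.

We recall the surgery [Lu, ADK], in the form used in [Sm]. For $\gamma\in H_1(L)=\mathbb Z^2$, set
$$h(p)=\frac{\langle\gamma,p\rangle\arg p}{2\pi},\qquad \psi(q,p)=(q+\nabla h(p),\,p).$$
When $p$ goes once around the origin, $\nabla h$ changes by $\gamma$. Hence $\psi$ is a well-defined diffeomorphism of $N$, and $\psi_*m=m+\gamma$. It preserves $p$ and the fields $\partial_{q_1},\partial_{q_2}$. It also preserves $\omega$, because the Hessian of $h$ is symmetric.

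Glue $U$ to $M$ by identifying $x\in N\subset U$ with $\psi(x)\in M$. The result is a closed symplectic manifold $(X_\gamma,\omega_\gamma)$ with $\chi(X_\gamma)=\chi(X)=24$. It contains $(M,\omega)$ as the complement of a Lagrangian torus $L_\gamma$ with meridian $m+\gamma$. The exact sequence above, applied to $X_\gamma$, gives
$$H_1(X_\gamma)=H_1(M)/\langle m+\gamma\rangle. \tag{B}$$

**Lemma 1.** *For every $\gamma$ we have $c_1(X_\gamma)=0$. If $H_1(X_\gamma)$ is finite, then its order is odd.*

*Proof.* The class $c=c_1(X_\gamma)$ vanishes on $M$. It therefore comes from $H^2(X_\gamma,M)$, so it is a multiple of the Poincaré dual of $L_\gamma$. Thus $c^2=0$ and $c\cdot[\omega_\gamma]=0$. The identity $c^2=2\chi+3\sigma$ shows that the signature is $\sigma=-16$, and so
$$b^+=\tfrac12(\chi+\sigma)-1+b_1=3+b_1 .$$
Now (T), with $\varepsilon=-c$, gives $c=0$. In particular $X_\gamma$ is spin.

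Suppose $H_1(X_\gamma)$ is finite, and let $\varepsilon\in H^2(X_\gamma)$ satisfy $2\varepsilon=0$. Then $\mathfrak s_\varepsilon$ has trivial determinant, so $SW(\mathfrak s_\varepsilon)\neq0$ by (MS). Since $\varepsilon\cdot[\omega_\gamma]=0$, (T) gives $\varepsilon=0$. Hence $\operatorname{Tors}H^2(X_\gamma)\cong H_1(X_\gamma)$ has odd order. ∎

## 3. Proof of part (1)

Suppose $[L]\ne0$. Then $H_1(M)$ is finite by (A), so $H^1(M)=0$.

Let $J$ be any compatible almost complex structure on $M$, and $s$ any nowhere-zero section of $\Lambda^2_{\mathbb C}TM$. The fields $\partial_{q_1},\partial_{q_2}$ span Lagrangian planes, so we obtain a map
$$g=(\partial_{q_1}\wedge\partial_{q_2})/s\colon N\to\mathbb C^* .$$
Its class $a\in H^1(N)$ does not depend on $(J,s)$. Indeed, any two compatible $J$ are homotopic through compatible ones. For a fixed $J$, any two sections $s$ are homotopic because $H^1(M)=0$.

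Fix $\gamma\in H_1(L)$, and compute $a$ in two ways.

* Restrict $(J,s)$ from $X$. Then $g$ extends over $U$, so $a(m)=0$ and $a(\gamma)=\alpha(\gamma)$.
* Restrict $(J,s)$ from $X_\gamma$, which is possible by Lemma 1. Since $\psi$ preserves the fields $\partial_{q_i}$, the map $g$ extends over the reglued copy of $U$. So $a(m+\gamma)=0$.

Hence $\alpha(\gamma)=0$ for every $\gamma$. ∎

## 4. Proof of part (2)

The following lemma is elementary and is independent of Lemma 1.

**Lemma 2.** *Suppose $L=\partial V$, where $V\subset X$ is a compact 3-dimensional submanifold, not necessarily orientable, that coincides with $T^2\times\{p_1\ge0,\ p_2=0\}$ near $L$. Then $\alpha\not\equiv0\pmod 2$.*

*Proof.* The map $H_1(L;\mathbb Z_2)\to H_1(V;\mathbb Z_2)$ is not injective. Otherwise all classes in $H^1(L;\mathbb Z_2)$ would extend over $V$, and their cup products would vanish on $[L]=[\partial V]$, which is false for a torus. So there is a straight embedded circle $\gamma\subset T^2=L$ whose class in $H_1(V;\mathbb Z_2)$ is zero. We show that $\alpha(\gamma)$ is odd.

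Form a closed 3-manifold
$$W=V\cup(D^2\times S^1),$$
using a linear identification of the boundary tori under which $\gamma=\partial D^2\times\{\mathrm{pt}\}$. Match the outward radial field $\partial_r$ of $D^2$ with $\partial_{p_1}$.

Consider the rank 4 bundle $E=TW\oplus\det TW$. It has $w_1(E)=0$, and $w_2(E)=w_2(W)+w_1(W)^2=0$ by Wu's formula for closed 3-manifolds. Since $\pi_2(SO(4))=0$, the bundle $E$ is trivial. Because $X$ is orientable, the normal bundle of $V$ is isomorphic to $\det TV$. We may therefore identify $E|_V=TX|_V$, with $\partial_{p_2}$ spanning the summand $\det TW$ along $L$.

Choose $J$ on $X$ with $J\partial_{q_i}=\partial_{p_i}$ near $L$, and let $s$ be a nowhere-zero section of $\Lambda^2_{\mathbb C}TX$. We have three frames of $E$.

* Over $L$, take $F_L=(\partial_{q_1},\partial_{p_1},\partial_{q_2},\partial_{p_2})$.
* Over $V$, take $F_V=(v_1,Jv_1,v_2,Jv_2)$ with $v_1\wedge v_2=s$. To construct it, let $v_1$ be a generic section of $TX|_V$. It has no zeros, since $\dim V<4$. Let $v_2$ be the unique Hermitian-orthogonal vector with $v_1\wedge v_2=s$.
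* Over $W$, take any frame $F_W$.

Along $\gamma$, two frames $F,F'$ differ by a loop in $GL_4(\mathbb R)$. Each component of this group has fundamental group $\mathbb Z_2$, generated by one full rotation of a plane. Let $\delta(F,F')\in\mathbb Z_2$ be the class of the loop. Then
$$\delta(F_L,F_V)=\delta(F_L,F_W)+\delta(F_W,F_V).$$
We evaluate the three terms.

*First, $\delta(F_L,F_V)=\alpha(\gamma)\bmod2$.* The loop lies in $GL_2(\mathbb C)$, and its determinant has winding number $\pm\alpha(\gamma)$. The generator $\operatorname{diag}(e^{i\theta},1)$ of $\pi_1GL_2(\mathbb C)$ is one full rotation of a plane.

*Second, $\delta(F_W,F_V)=0$.* The transition matrix is defined on all of $V$. It therefore gives a homomorphism $H_1(V;\mathbb Z_2)\to\mathbb Z_2$, and $\gamma$ is zero in the source.

*Third, $\delta(F_L,F_W)=1$.* Use coordinates $(x,y,t)$ on $D^2\times S^1$, with $x+iy=re^{i\theta}$, and put $\nu=\partial_x\wedge\partial_y\wedge\partial_t$. Along $\gamma$, the frame $F_L$ agrees with $(\partial_r,\partial_\theta,\partial_t,\nu)$ up to a constant matrix and a rescaling of $\nu$. The latter frame makes one full rotation relative to $(\partial_x,\partial_y,\partial_t,\nu)$. This product frame differs from $F_W$ by a contractible loop, since both extend over $D^2\times\{\mathrm{pt}\}$.

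Thus $\alpha(\gamma)$ is odd. ∎

*Proof of part (2).* Suppose $[L]$ vanishes modulo 2. Then $d$ is even, so by (A) there is a homomorphism $\lambda\colon H_1(M)\to\mathbb Z_2$ with $\lambda(m)=1$.

We claim that $\lambda(\gamma)=0$ for every $\gamma\in H_1(L)$. Otherwise $\gamma=km$ in $H_1(M)$ for some odd integer $k$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume $k>0$. By (A) and (B), the group $H_1(X_\gamma)$ is then cyclic of finite even order $\gcd(d,k+1)$. This contradicts Lemma 1.

Let $\xi$ be the real line bundle over $M$ with $w_1(\xi)=\lambda$. By the claim, $\xi|_N$ is the pull-back of the Möbius bundle over $D\setminus\{0\}$. It therefore has the section $\sin(\tfrac12\arg p)$, which vanishes transversally and exactly on $T^2\times\{p_1>0,\ p_2=0\}$.

Keep this section near $L$, and extend it to a section of $\xi$ over $M$ that is transverse to zero. The union of its zero set with $L$ is a submanifold $V$ as in Lemma 2. Hence $\alpha\not\equiv0\pmod2$. ∎

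Finally, if $[L]$ were non-zero with zero reduction modulo 2, parts (1) and (2) would contradict each other. This completes the proof of the Theorem.
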